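\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\mi}{\mathsf i}
\newcommand{\mr}{\mathsf r}
\newcommand{\mh}{\mathsf h}
\newcommand{\my}{\mathsf y}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

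\title{Extended Diffeomorphism Algebras\\ and World Volumes in Jet Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Larsson's Fock modules for the extended algebra of diffeomorphisms and gauge
transformations in $N$ dimensions are built on one-dimensional trajectories
in the space of $p$-jets. We construct such modules for holomorphic world
volumes of every dimension $d$. The extension is an abelian, non-central
$L_\infty$ extension. Its abelian charges are the coefficients of a single
polynomial, the degree $d+1$ part of a Todd class times a Chern character.
Larsson's theorem is the case $d=1$. For $N>d\geq2$, no counterterm in the
fields, local or not, can remove a charge that involves spacetime
diffeomorphisms or gauge transformations. The gauge-fixed modules are also
extended to all $d$.
\end{abstract}

\section{Introduction}

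Let $diff(N)$ be the algebra of polynomial vector fields on $N$-dimensional
spacetime. Its action on tensor fields cannot be normal ordered when $N>1$.
Larsson \cite{Lar00} got around this by keeping only the $p$-jets of the
fields along a curve. His main theorem makes the resulting Fock space a
module for an abelian extension of $diff(N)\oplus diff(1)$, where the second
summand reparametrizes the curve, and it gives the coefficients of the four
cocycles (the abelian charges). At the end of that paper the curve is
replaced by a $d$-dimensional object. The conclusion is that there is no
quantum theory for $d>1$, because normal ordering diverges and $diff(d)$ has
no central extension.

Here the theorem is extended to every $d$. Two changes are needed, and both
are vacuous when $d=1$. First, the circle is replaced by $\CC^d\setminus0$,
and Laurent polynomials by the derived functions on this space, as in
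\cite{FHK}. The modes of a field are then Taylor coefficients and polar
parts. Only finitely many modes have a given energy, so all double
contractions are finite. Second, the cocycles take $d+1$ arguments, so the
algebra and its representations must be understood in the $L_\infty$ sense.
The Fock space is an ordinary graded vector space with energy bounded below,
and all generators are well defined operators on it. The main result is
Theorem \ref{main}. Theorem \ref{nontriv} shows that the extension cannot be
removed, and Theorem \ref{general} treats arbitrary targets.

For $d=1$ much is known. The first modules were found by Eswara Rao and Moody
\cite{ERM} and generalized in \cite{BB,Lar99}. Later the oscillator bilinears
were replaced by general currents \cite{Lar01}, and irreducible modules were
studied by vertex algebra methods \cite{Bil,BF}. The same extension underlies
chiral differential operators \cite{KV,MSV}.

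For $d>1$ the linear theory is well developed. Faonte, Hennion and Kapranov
\cite{FHK} introduced higher Kac-Moody algebras and proved a local
Riemann-Roch theorem for them. Free field realizations are given in
\cite{GWW,GwW}. Gui and Williams \cite{GW} classified the central extensions
of the reparametrization algebra and proved the Riemann-Roch theorem with its
Todd class. In these papers the symmetries act linearly on the fields and the
extensions are central.

The closest non-linear results are the following. Williams \cite{Wil} found
the anomaly $\mathrm{ch}_{d+1}$ of the holomorphic sigma model, and the
associated extension of target vector fields, by perturbative BV
quantization. Yano \cite{Yano} obtained Wakimoto-type maps of factorization
algebras on $\CC^d$. Hennion \cite{Hen} defined a determinantal anomaly for
higher formal loop spaces. What is added here is a realization by operators
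in Fock space of the whole non-linear algebra, with diffeomorphisms, gauge
transformations and reparametrizations acting together, and with all charges,
including the mixed ones, computed exactly.

\section{The Algebra $DGRO(N,d,\g)$}
\label{sec:alg}

We work over $\CC$. Spaces carry a cohomological degree, parity is degree
plus statistics, and the Koszul sign rule is in force. The indices $i,j$ run
over $1,\dots,d$, the indices $\mu,\nu$ over $1,\dots,N$, and repeated
indices are summed.

Functions on the world volume form the commutative dg algebra
\begin{equation}
A=\CC[z^i,\zeta_i,\pb\zeta_i]\big/(z^i\zeta_i-1,\ z^i\pb\zeta_i),
\end{equation}
with differential $\pb$, where $\pb z^i=0$ and $\pb\zeta_i$ has degree one.
The commuting derivations $\p_i$ are defined by $\p_iz^j=\delta_i^j$,
$\p_i\zeta_j=-\zeta_i\zeta_j$ and $[\p_i,\pb]=0$. We give $z^i$ the
\emph{weight} $1$ and $\zeta_i$ the weight $-1$. This is the Jouanolou model
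\cite[Sect.~1]{FHK}, i.e.\ the relative de Rham complex of the affine bundle
$\{z^i\zeta_i=1\}$ over $\CC^d\setminus0$. It lives in degrees
$0,\dots,d-1$, it is flat over $\CC[z]$, and its cohomology is
\begin{equation}
H=H_+\oplus H_-,\qquad H_+=\CC[z],\qquad
H_-=\frac1{z^1\cdots z^d}\,\CC\Big[\frac1{z^1},\dots,\frac1{z^d}\Big],
\label{H}
\end{equation}
with the usual action of $\p_i$. Here $H_+$ has degree $0$ and weights
$\geq0$, while $H_-$ has degree $d-1$ and weights $\leq-d$. The weight $-d$
is spanned by the class of
\[
\varpi=(d-1)!\sum_k(-1)^{k-1}\zeta_k\,
\pb\zeta_1\cdots\widehat{\pb\zeta_k}\cdots\pb\zeta_d .
\]
Adjoin symbols $dz^i$ of degree and weight one, and set $\p=dz^i\p_i$ and
$d^dz=dz^1\cdots dz^d$. Let $\oint$ be the functional on $A[dz]$ of degree
$1-2d$ and weight zero which kills $\pb$-exact forms and satisfies
\begin{equation}
\oint\varpi\,d^dz=(-1)^{d(d+1)/2}.
\label{norm}
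\end{equation}
By (\ref{H}) it also kills $\p$-exact forms. If $d=1$ and $z=e^{-it}$, then
$A$ consists of the Fourier polynomials and
$\oint=\frac1{2\pi i}\int_{t=0}^{2\pi}$.

Reparametrizations $f=f^i\p_i$, $f^i\in A$, form a dg Lie algebra $witt(d)$.
Let $\g$ be a finite-dimensional Lie algebra, possibly zero, and let
$map(N,\g)$ consist of the $\g$-valued polynomials $X(x)$ on spacetime.
Elements of $diff(N)$ are written $\xi=\xi^\mu(x)\p_\mu$. The algebra to be
extended is
\[
\fd=witt(d)\oplus\big(diff(N)\ltimes map(N,\g)\big).
\]
Let $B$ be the polynomial algebra over $A$ in fields $q^\mu$ and their
derivatives $\p^\nn q^\mu$, $\nn\in\mathbb N^d$. On $B$, $\p_i$ means the
total derivative. The algebra $\fd$ acts on $B$ by $A$-linear derivations
that commute with $\p_i$, through $q\mapsto\xi(q)-f^i\p_iq$. The observer
module $Obs$ is the space of local functionals $\oint F$, $F\in B\,d^dz$,
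modulo total derivatives. If $F$ does not contain $q$, then $\oint F$ is
identified with its numerical value.

It is convenient to contract all arguments with a ghost. Let
\[
C(\fd;W)=\prod_n\Hom\big(S^n(\fd[1]),W\big),
\]
graded by total degree. The ghost $\gamma$ is the tautological element of
$C^1(\fd;\fd)$. From now on $f,\xi,X$ usually denote its components, which
are odd. The Chevalley-Eilenberg differential $D$ for trivial coefficients
satisfies $(D+\pb)\gamma+\frac12[\gamma,\gamma]=0$. The differential of
$C(\fd;B)$ and $C(\fd;Obs)$ is $s=D+\pb+(\text{action of }\gamma)$.

Set $\fk=gl(d)\oplus gl(N)\oplus\g$, and define a $\fk$-valued cochain by
\begin{equation}
U=(Y,\Theta,X(q)),\qquad Y^i_j=-\p_jf^i,\qquad
\Theta^\mu_\nu=-\p_\nu\xi^\mu(q).
\label{U}
\end{equation}
Differentiation of the ghost equation gives, with $U^2=\frac12[U,U]$,
\begin{equation}
sU+f^i\p_iU+U^2=0.
\label{sU}
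\end{equation}

\begin{lemma}\label{cocycle}
Let $P$ be an invariant polynomial of degree $d+1$ on $\fk$, identified with
its polarization. Then
\begin{equation}
\omega_P=\oint P(U,\p U,\dots,\p U)\in C^2(\fd;Obs)
\label{omega}
\end{equation}
satisfies $s\omega_P=0$.
\end{lemma}

\begin{proof}
Let $L_f$ be the odd derivation that equals $f^i\p_i$ on functions and
anticommutes with $\p$. By (\ref{sU}), the connection $U$ has curvature
$\p U$ with respect to $s+L_f+\p$. The Chern-Simons form
\[
(d+1)\int_0^1P(U,F_t,\dots,F_t)\,dt,\qquad F_t=t\,\p U+(t^2-t)U^2,
\]
therefore has differential $P(\p U,\dots,\p U)$. This vanishes, since it
contains $d+1$ factors $dz$. The part of the Chern-Simons form with $d$
factors $dz$ is the integrand of (\ref{omega}), so $s+L_f$ maps this
integrand to a total derivative. So does $L_f$, because
$L_f(F\,d^dz)=\p_i(f^iF)\,d^dz$.
\end{proof}

We define $DGRO(N,d,\g)$ to be $\fd\oplus Obs$, with differential $\pb$, the
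bracket of the semi-direct product, and the additional $(d+1)$-ary bracket
$\omega_P$. Lemma \ref{cocycle} says that this is an $L_\infty$ algebra. The
coefficients of $P$ are its \emph{abelian charges}. For $d=1$ it is a Lie
algebra, with cocycle $\frac1{\pi i}\int dt\,P(\dot U_1,U_2)$, and the choice
\begin{equation}
P=\frac{c_1}2\tr\Theta^2+\frac{c_2}2(\tr\Theta)^2
+\frac{c_3}2\,Y\tr\Theta+\frac{c_4}{24}\,Y^2
\label{P1}
\end{equation}
gives the brackets of $DRO(N)$ in \cite{Lar00}, with the trivial parameter
$a_3$ equal to $c_3$.

A \emph{realization} on a graded space $\cF$ consists of a cochain
$\cL\in C^1(\fd;\End\cF)$ without constant term and a $C(\fd;\CC)$-linear map
$S:C(\fd;Obs)\to C(\fd;\End\cF)$ of degree zero, such that
\begin{equation}
\begin{gathered}
D\cL+\cL^2=S(\omega_P),\\
DS(o)+[\cL,S(o)]=S(so),\qquad [S(o),S(o')]=0.
\end{gathered}
\label{real}
\end{equation}
These are the equations for an $L_\infty$ module with zero differential,
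whose operations take at most one argument from $Obs$. For $d=1$ they
describe an ordinary representation. For $d>1$ the extension first appears in
the relation with $d+1$ arguments.

\section{Preliminaries}
\label{sec:prel}

In this section the cocycle of normal ordering is compared with a local
cocycle. On first order operators the outcome is a form of the local
Riemann-Roch theorem of \cite{FHK,GW}, and the normalization by means of
$z^1,\dots,z^d,\varpi$ also comes from that work. A proof is included because
we need an identity between specific cochains, with the exact constant. The
local cocycle is of the type found in \cite{JLO,Qui}; related algebraic index
formulas appear in \cite{FFS,Per}. As in \cite{Mar}, the Todd class arises as
the Jacobian of an exponential map.

Let $\cD=A[\p_1,\dots,\p_d]$ be the dg algebra of differential operators. Let
$(R,Q)$ be a dg algebra, not necessarily commutative, with a supertrace which
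is a chain map to some complex. An element $M\in R\otimes\cD$ of degree one,
with coefficients in a nilpotent ideal, is called \emph{flat} if
\[
(Q+\pb)M+M^2=0 .
\]
A cyclic cochain $\varphi$ is a sequence of cyclically invariant forms
$\varphi_n$ on $\cD[1]^{\otimes n}$, $n\geq1$. We put
$\varphi(M)=\sum_n\varphi_n(M,\dots,M)$, where the coefficients are
multiplied and traced. This trace is understood in all formulas below.

We use Quillen's description of the cyclic complex \cite{Qui}. Its total
differential $b$ satisfies $(b\varphi)(M)=Q\varphi(M)$ for flat $M$, and a
cochain is determined by its values on flat elements. For the latter
statement, take $R$ dual to a truncated bar construction and $M$
tautological. (When $R$ consists of multilinear forms, $R\otimes\cD$ means
the corresponding $\cD$-valued maps.) Cocycles for which $\varphi(M)$ has
degree two represent $HC^1(\cD)$.

Choose a $GL(d)$-equivariant contraction of $A$ onto $H$, i.e.\ chain maps
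$\mi:H\to A$, $\mr:A\to H$ inducing the identity on cohomology, and a
homotopy $\mh$, with
\[
\pb\mh+\mh\pb=1-\mi\mr,\qquad \mh\mi=0,\qquad \mr\mh=0,\qquad \mh^2=0 .
\]
These maps preserve weight. For flat $M$, the perturbation lemma \cite{Cra}
states that
\begin{equation}
M'=\mr M(1+\mh M)^{-1}\mi\qquad\text{satisfies}\qquad QM'+M'^2=0,
\label{HPL}
\end{equation}
and that $\mr'=\mr(1+M\mh)^{-1}$ intertwines $Q+\pb+M$ with $Q+M'$. Let
$M'_{-+}$ be the block from $H_+$ to $H_-$, and so on. An operator of
definite weight on $H$ has off-diagonal blocks of finite rank, so
\begin{equation}
\tau(M)=\str(M'_{-+}M'_{+-})
\end{equation}
defines a cyclic cochain of weight zero. It is a cocycle: by (\ref{HPL}),
\[
Q\tau(M)=-\str\big(M'_{--}M'_{-+}M'_{+-}-M'_{-+}M'_{+-}M'_{--}\big)=0 .
\]

To define the local cocycle, introduce even variables $a^i$ of weight one and
write $a\p=a^i\p_i$. Let $\cB$ be the algebra of differential operators in
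$z$, of finite order, with coefficients in $A[dz][[a]]$. Conjugation by
$e^{ta\p}$ preserves $\cB$. It replaces a coefficient $c(z,a)$ by
$c(z+ta,a)$, where shifted arguments are defined by Taylor series. On
$\cB e^{a\p}$ set
\begin{equation}
T\big(c\,\p^\nn e^{a\p}\big)=\oint(-\p/\p a)^\nn c\,\Big|_{a=0},
\end{equation}
and let
\begin{equation}
\Phi(M)=\frac1{d+1}\,T\big(M\,e^{a\p+\p M}\big),\qquad \p M=[dz^i\p_i,M].
\end{equation}
The exponential lies in $R\otimes\cB e^{a\p}$ by Duhamel's expansion. Since
$\oint$ needs $d$ factors $dz$, the cochain $\Phi$ has $d+1$ arguments. It
has weight zero, and $\Phi(M)$ has degree two.

\begin{lemma}\label{trace}
(i) $T([x,y])=0$ if $x\in\cB e^{ta\p}$ and $y\in\cB e^{(1-t)a\p}$.

(ii) $\Phi$ is a cyclic cocycle.
\end{lemma}

\begin{proof}
(i) Since $\oint$ kills $z$-derivatives, $T$ kills commutators with $\p_i$
and is invariant under conjugation by $e^{ta\p}$. The $a^i$ are central, so
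it remains to treat commutators with $c\in A[dz]$. By its definition $T$
kills total $a$-derivatives, and $[c,\cdot\,]$ preserves them. Modulo such
derivatives every element has the form $c'e^{a\p}$. Finally,
$[c,c'e^{a\p}]=(c(z)-c(z+a))\,c'e^{a\p}$, and this coefficient vanishes at
$a=0$.

(ii) The odd derivation $\Delta=Q+\pb+a^i\,\p/\p(dz^i)$ has square zero. We
have $T\Delta=-QT$, because the last term lowers the number of factors $dz$.
For flat $M$, the connection $\Gamma=dz^i\p_i+tM$ has curvature
\[
F_t=\Delta\Gamma+\Gamma^2=a\p+t\,\p M+(t^2-t)M^2 .
\]
By (i) and the Bianchi identity,
\[
\frac d{dt}T(e^{F_t})=T\big((\Delta M+[\Gamma,M])e^{F_t}\big)
=-Q\,T(Me^{F_t}).
\]
Integrate from $0$ to $1$. A term with $n$ factors $M$ has degree $n-d+1$.
The left side becomes $T(e^{F_1})-T(e^{F_0})$, which has degree one. The
integral of $T(Me^{F_t})$ has terms of degree $2,4,\dots$, and the first of
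them is $\Phi(M)$. In degree three we obtain $Q\Phi(M)=0$.
\end{proof}

For a finite-dimensional superspace $Z$, define an invariant polynomial on
$gl(d)\oplus gl(Z)$ by
\begin{equation}
P_Z(Y,m)=\big[\Td(Y)\str e^m\big]_{d+1},\qquad
\Td(Y)=\det\frac Y{1-e^{-Y}},
\label{PZ}
\end{equation}
where the subscript selects the homogeneous part of degree $d+1$.

\begin{lemma}\label{todd}
Let $R=R_0\otimes\End Z$ with $R_0$ commutative, and let $M=f^i\p_i+m$, where
the $f^i$ are scalar functions and $m$ is a matrix function. Then
\[
\Phi(M)=\oint P_Z(U,\p U,\dots,\p U),\qquad U=(Y,m),\quad Y^i_j=-\p_jf^i .
\]
\end{lemma}

\begin{proof}
Let $\epsilon$ be an odd parameter, and write
\[
F=a\p+\p M+\epsilon M=(a^i+n^i)\p_i+w,\qquad
n=\p f+\epsilon f,\quad w=\p m+\epsilon m .
\]
Here $n$ and $w$ are even and nilpotent. The exponential of a first order
operator is a flow:
\[
e^{tF}=g_t\sum_\nn\frac{\sigma_t^\nn}{\nn!}\,\p^\nn,\qquad
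\dot\sigma=a+n(z+\sigma),\qquad \dot g=g\,w(z+\sigma),
\]
with $\sigma_0=0$ and $g_0=1$. Indeed, both sides solve $\dot E=EF$ with
$E(0)=1$. Write $\sigma_1=a+\nu(a)$, where $\nu$ is nilpotent. Then
\[
T(e^F)=\oint\sum_\nn\frac{(-\p/\p a)^\nn}{\nn!}
\big(\nu^\nn\str g_1\big)\Big|_{a=0}
=\oint\frac{\str g_1}{\det(\p\sigma_1/\p a)}\bigg|_{a=a_*},
\]
where $a_*$ is the unique nilpotent root of $\sigma_1(a)=0$. The second
equality is Lagrange's inversion formula in several variables \cite{Good}.

The root is $a_*=-n(z)$, since this value gives $\sigma_t=0$ for all $t$. At
the root $g_1=e^w$. The matrix $G=\p\sigma/\p a$ satisfies $\dot G=1+JG$ with
$J^i_j=\p_jn^i$, so $G(1)=(e^J-1)/J$. As $J=-(\p Y+\epsilon Y)$, we get
\[
T(e^F)=\oint\Td(\p Y+\epsilon Y)\,\str e^{\p m+\epsilon m}.
\]
The term linear in $\epsilon$ is $T(\epsilon Me^{a\p+\p M})$ on the left, by
Lemma \ref{trace}(i), and $(d+1)\oint P_Z(\epsilon U,\p U,\dots,\p U)$ on the
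right.
\end{proof}

\begin{lemma}\label{compare}
There is a cyclic cochain $\beta$ of weight zero, with $\beta(M)$ of degree
one, such that $\tau=\Phi+b\beta$. For $d=1$, $\beta=0$.
\end{lemma}

\begin{proof}
We first show that $\dim HC^1(\cD)\leq1$. The $z^i$ act locally nilpotently
on the cohomology of $A/\CC[z]$. Since $A$ is bounded and flat, and
$z^i\zeta_i=1$, the complex $A\otimes_{\CC[z]}(A/\CC[z])$ is acyclic. Hence
multiplication $A\otimes_{\CC[z]}A\to A$ is a quasi-isomorphism. Let $\cD_0$
be the Weyl algebra $\CC[z][\p_1,\dots,\p_d]$. Then $\cD$ is bounded and flat
over $\cD_0$, and $\cD\otimes_{\cD_0}\cD\to\cD$ is a quasi-isomorphism. So
the Hochschild complex of $\cD$ is quasi-isomorphic to
\[
\cD\otimes^L_{\cD^e}(\cD\otimes^L_{\cD_0}\cD)=\cD\otimes^L_{\cD_0^e}\cD_0 .
\]
By the Koszul resolution of $\cD_0$, this is the Koszul complex of the
operators $\mathrm{ad}\,z^i$ and $\mathrm{ad}\,\p_i$ on $\cD$. On symbols
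these operators are the derivatives in the momenta and in $z$. The Poincar\'e
lemma in the momenta gives
\[
HH_n(\cD)=H^{2d-n}(A[dz],\p+\pb).
\]
The $\p$-cohomology of $H[dz]$ is spanned by $1$ and $[\varpi]\,d^dz$, of
degrees $0$ and $2d-1$. Thus $HH_n=0$ for $n\leq0$, and $\dim HH_1\leq1$.
Connes' bicomplex \cite[Sects.~2.1, 5.3]{Lod} is exhausted by its column
filtration, and the columns contribute subquotients of
$HH_1,HH_{-1},HH_{-3},\dots$ to $HC_1$. So $HC_1$ and its dual $HC^1$ have
dimension at most one.

It now suffices to find a flat $M$, with $Q=0$, such that
$\tau(M)=\Phi(M)\neq0$. Let $R$ be the commutative algebra generated by
$\theta_1,\dots,\theta_d$ of degree one and $\eta$ of degree $2-d$, with
$\eta^2=0$. Put
\[
M=M_0+\eta\varpi,\qquad M_0=\theta_iz^i,\qquad
\theta=\theta_1\cdots\theta_d .
\]
Lemma \ref{todd}, an integration by parts and (\ref{norm}) give
\[
\Phi(M)=\frac1{d!}\oint\eta\varpi\,(dz^i\theta_i)^d=\eta\theta .
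\]

To find $\tau(M)$, set $\kappa=\zeta_i\,\p/\p\theta_i$ and
$\kappa'=\pb\zeta_i\,\p/\p\theta_i$. Then $[\pb+M_0,\kappa]=1+\kappa'$, so
$\chi=\kappa(1+\kappa')^{-1}\theta$ solves $(\pb+M_0)\chi=\theta$. The part
of $\chi$ without $\theta$'s is $(-1)^{d-1}\varpi$. Apply the map $\mr'$
belonging to $M_0$. A term of $\mr'\chi$ with $k$ factors $\theta_i$ has
weight $k-d$ and degree $d-1-k$ in $H$, so by (\ref{H}) only $k=0$ survives.
Since $\mr'\theta=\theta$, it follows that
\[
M_0'[\varpi]=(-1)^{d-1}\theta\cdot1 .
\]
A map from $H_-$ to $H_+$ raises weight by at least $d$, so this is the only
matrix element of $(M_0')_{+-}$. Also $(M_0')_{-+}=0$, because $M_0$
preserves polynomials. Hence $M'_{-+}$ is a multiple of $\eta$. In $\tau(M)$
we may therefore replace $M'_{+-}$ by $(M_0')_{+-}$, and then $M'_{-+}$ by
multiplication with $\eta[\varpi]$. The product of the two sends $[\varpi]$
to $(-1)^{d-1}\eta\theta[\varpi]$. As $[\varpi]$ has degree $d-1$, we get
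$\tau(M)=\eta\theta$.

Thus $\tau-\Phi=b\beta$. Since $b$ preserves weight, $\beta$ may be replaced
by its part of weight zero. If $d=1$, $\beta$ is a linear form on the
weight zero part of $\cD$, which lies in $\cD_0$. Both cocycles vanish on
$\cD_0$, and $[\cD_0,\cD_0]=\cD_0$, so $\beta=0$.
\end{proof}

\section{Jet Space World Volumes}
\label{sec:jets}

Let $Z$ be a finite-dimensional superspace with coordinates $y^\alpha$. Let
$\fa(Z)$ be the dg Lie superalgebra of all vector fields
\[
f^i\frac\p{\p z^i}+v^\alpha\frac\p{\p y^\alpha},\qquad
f^i,v^\alpha\in A\otimes\CC[y].
\]
Define $B$, $Obs$ and $s$ as before, with $y$ in place of $q$, and with
\begin{equation}
sy=K(y)\equiv v-f^i\p_iy .
\end{equation}
The ghost equation reads $sf^j=-f^i\p_if^j$, $sv=-f^i\p_iv$, and it implies
$sK=0$. Define the linearization $M$ by $\delta K=-M\,\delta y$ for even
variations $\delta$. It has the form
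\begin{equation}
M=f^i\p_i+m,\qquad\text{and}\qquad sM+M^2=0,
\label{M}
\end{equation}
where $m$ is a matrix function. The second equation is the variation of
$s^2y=0$. It shows that $(Y,m)$ satisfies (\ref{sU}), so Lemma \ref{cocycle}
applies to $P_Z$.

Jets are a special case. Let $\varrho$ be a representation of $\fk$ on a
finite-dimensional superspace, whose even part describes bosons and whose odd
part describes fermions. A $\varrho$-valued field $\phi(x,z)$ transforms as
\[
s\phi=-f^i\p_i\phi-\xi^\mu\p_\mu\phi-\varrho(U)\phi,
\]
where $U$ is given by (\ref{U}) with $x$ in place of $q$. The spacetime
derivatives $\phi_\mm(z)=\p_\mm\phi(q(z),z)$, $\mm\in\mathbb N^N$, then
satisfy
\begin{equation}
s\phi_\mm=-f^i\p_i\phi_\mm-
\Big(\p_\mm\big(\xi^\mu\p_\mu\phi+\varrho(U)\phi\big)
-\xi^\mu\p_\mu\p_\mm\phi\Big)\Big|_{x=q}.
\label{jet}
\end{equation}
The right side only involves jets of order at most $|\mm|$. We thus obtain a
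homomorphism $\fd\to\fa(Z)$, where $Z$ has coordinates $y=(q,\phi_\mm)$,
$|\mm|\leq p$.

For $d>1$ a field has more components than it has modes, and the action must
be transferred to the modes. We do this by homotopy transfer, for any $Z$.
Let $e_I$ be a homogeneous basis of $V=H\otimes Z$, with weights $w_I$. Let
$u^I$ be the dual coordinates, and $u=\sum u^Ie_I$. The mode $u^I$ has
\emph{energy} $w_I$. For a weight graded space $W$, put
\[
\cO(W)=\bigoplus_{n,k}\,\{\text{linear maps }S^nV\to W\text{ of weight }k\},
\qquad \cO=\cO(\CC).
\]
Thus $\cO$ is spanned by possibly infinite series in the modes, each of fixed
polynomial degree and fixed energy. Elements of $\cO(V)$ are called vector
fields, and they act on $\cO(W)$ as derivations.

A monomial has finitely many factorizations. Therefore every multilinear map
of definite weight extends to the spaces $\cO(W)$, with no question of
convergence. In particular, Section \ref{sec:prel} applies with coefficients
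in $C(\fa(Z);\cO)\otimes\End Z$. Nilpotency is replaced by the filtration by
the number of ghosts.

Define $\my\in C^0(\fa(Z);\cO(A\otimes Z))$ and an odd, ghost-dependent
vector field $\Xi$ by
\begin{equation}
\my=\mi u+\mh K(\my),\qquad \Xi u=\mr K(\my).
\label{Xi}
\end{equation}
The first equation is solved by iteration, since $K$ contains one ghost.

\begin{lemma}\label{transfer}
Let $Q=D+\Xi$. Then $Q^2=0$, and $(Q+\pb)F(\my)=(sF)(\my)$ for all
$F\in C(\fa(Z);B)$. The operator $M$, evaluated at $\my$, is flat, and the
Jacobian matrix of $\Xi$ is $-M'$.
\end{lemma}

\begin{proof}
Set $E=(Q+\pb)\my-K(\my)$. By (\ref{Xi}),
\[
Q\my=\mi\mr K-\mh QK,\qquad \pb\my=K-\mi\mr K-\mh\pb K,
\]
so $E=-\mh(Q+\pb)K(\my)$. The chain rule and $sK=0$ give
$(Q+\pb)K(\my)=ME$. Hence $(1+\mh M)E=0$, and $E=0$. This is the intertwining
property for $F=y$, and it follows for all $F$ by Leibniz' rule. Moreover,
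$Q^2u=\mr(Q+\pb)K(\my)=0$, and flatness follows from (\ref{M}). Finally, an
even variation of $u$ gives $\delta\my=\mi\,\delta u-\mh M\,\delta\my$,
whence $\delta(\Xi u)=-\mr M(1+\mh M)^{-1}\mi\,\delta u$.
\end{proof}

\section{Realization in Fock Space}

Adjoin momenta $\pi_I$ of energy $-w_I$, with $[\pi_I,u^J]=\delta_I^J$. The
Fock space $\cF$ is the free supercommutative algebra on the $u^I$ with
$w_I\geq0$ and the $\pi_I$ with $w_I<0$. The remaining oscillators act as
derivatives and annihilate the vacuum. All states have non-negative energy.
A vector field is normal ordered by
\[
\no\Xi=\sum_{w_I\geq0}\Xi^I\pi_I+\sum_{w_I<0}\pm\,\pi_I\Xi^I,
\]
where $\pm$ is the Koszul sign. When $Z$ is the space of $p$-jets, we write
$J^p\cF$ for $\cF$.

\begin{theorem}\label{main}
Let $d\geq1$, $N\geq1$, $p\geq0$, and let $\varrho$ be a representation of
$gl(d)\oplus gl(N)\oplus\g$ on a finite-dimensional superspace. With $\my$
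and $\Xi$ as in (\ref{Xi}), $M$ evaluated at $\my$, and $\beta$ as in Lemma
\ref{compare}, the operators
\begin{equation}
\cL=\no\Xi-\beta(M),\qquad S\Big(\oint F\Big)=\oint F(\my)
\label{gen}
\end{equation}
are well defined on $J^p\cF$ and form a realization of $DGRO(N,d,\g)$. The
abelian charges are the coefficients of
\begin{equation}
P=\bigg[\Td(Y)\bigg(\tr e^\Theta+\str e^{\varrho(Y,\Theta,X)}
\sum_{k=0}^{d+1}\binom{N+p}{p-k}h_k(e^{-\Theta}-1)\bigg)\bigg]_{d+1},
\label{P}
\end{equation}
where $h_k$ is the complete symmetric function of the eigenvalues.
\end{theorem}

The cochain $\beta$ does not depend on $N$, $p$ or $\varrho$. For $d=1$ we
have $\mh=0$, $\my=u$ and $\beta=0$, and (\ref{gen}) are the generators of
\cite[Theorems 1 and 3]{Lar00}. (The shift parameter of that paper, which
only affects trivial cocycles, is $w=\lambda$.) To compare charges, take
$\varrho$ purely bosonic (upper sign) or fermionic (lower sign), with
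\[
\varrho(Y)=-\lambda Y,\quad \tr\varrho(\Theta)=-k_0\tr\Theta,\quad
\tr\varrho(\Theta)^2=k_1\tr\Theta^2+k_2(\tr\Theta)^2 .
\]
Abbreviate $C_k=\binom{N+p}{p-k}$. Then (\ref{P1}) and (\ref{P}) give
\begin{align*}
c_1&=1\pm\big(C_0k_1+(C_1+C_2)\dim\varrho\big),\\
c_2&=\pm\big(C_0k_2+2C_1k_0+C_2\dim\varrho\big),\\
c_3&=1\pm(2\lambda-1)(C_0k_0+C_1\dim\varrho),\\
c_4&=2N\pm2(1-6\lambda+6\lambda^2)\,C_0\dim\varrho,
\end{align*}
which are Larsson's values. For $d=2$ and a scalar boson, the $diff(N)$ part
of (\ref{P}) is given by
\[
6P=(1-C_1-3C_2-2C_3)\tr\Theta^3-3(C_2+C_3)\tr\Theta\tr\Theta^2
-C_3(\tr\Theta)^3 .
\]
If $p=0$ and $\varrho$ is a fermionic vector, then $P=0$ for every $d$, and
$\fd$ itself is realized. For $d=1$ this is the cancellation known from the
chiral de Rham complex \cite{MSV}.

The proof needs the following form of Wick's theorem.

\begin{lemma}\label{wick}
Elements of $\cO$ and normal ordered vector fields are well defined operators
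on $\cF$. Elements of $\cO$ supercommute, and $[\no\Xi,F]=\Xi F$ for
$F\in\cO$. If $\Xi$ is odd, with Jacobian matrix $J$, then
\begin{equation}
(\no\Xi)^2=\no{\Xi^2}+\str(J_{-+}J_{+-}).
\label{square}
\end{equation}
\end{lemma}

\begin{proof}
Fix a state, and consider normal ordered monomials of given degree and energy
that do not annihilate it. Their annihilators belong to a finite set. Their
creators therefore have bounded energy, and belong to a finite set as well.
Thus only finitely many monomials act on the state.

Next discard all modes with $|w_I|>\Lambda$. Let $\Xi_1,\Xi_2$ be vector
fields with Jacobians $J_1,J_2$. After multiplication by odd parameters we
may assume that they are even. If $\Pi$ projects on the negative weights,
then $\no{\Xi_k}=\Xi_k+\str\Pi J_k$. The Jacobian of $[\Xi_1,\Xi_2]$ is
$\Xi_1J_2-\Xi_2J_1-[J_1,J_2]$. Hence
\begin{align*}
[\no{\Xi_1},\no{\Xi_2}]-\no{[\Xi_1,\Xi_2]}&=\str\Pi[J_1,J_2]\\
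&=\str\big((J_1)_{-+}(J_2)_{+-}-(J_2)_{-+}(J_1)_{+-}\big).
\end{align*}

Now let $\Lambda\to\infty$, and fix a monomial. In its coefficient in
$[\Xi_1,\Xi_2]$, the weight of the contracted mode takes finitely many
values. In the last trace, the two contracted modes have weights
$w_I\geq0>w_J$, and $w_I-w_J$ takes finitely many values. So each coefficient
is independent of $\Lambda$ for large $\Lambda$. By the first paragraph, the
identity then holds on every state without the cutoff. The brackets with
functions are treated in the same way. Equation (\ref{square}) is the case
$\Xi_k=\epsilon_k\Xi$, with odd parameters $\epsilon_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with $\fa(Z)$ for arbitrary $Z$. On any fixed list of arguments,
$\Xi$ is a vector field, while $\beta(M)$ and $\oint F(\my)$ lie in $\cO$.
The operators (\ref{gen}) therefore exist by Lemma \ref{wick}. The same lemma
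shows that the $S(o)$ supercommute and that $DS(o)+[\cL,S(o)]=QS(o)$. This
equals $S(so)$ by Lemma \ref{transfer}, since $\oint$ kills $\pb$-exact
terms.

By Lemma \ref{transfer}, $D\Xi+\Xi^2=0$ and $J=-M'$. Equation (\ref{square})
and Lemma \ref{compare} now give
\[
D\no\Xi+(\no\Xi)^2=\tau(M)=\Phi(M)+Q\beta(M).
\]
Since $\beta(M)$ is an odd function of the modes, $\beta(M)^2=0$ and
$D\beta(M)+[\no\Xi,\beta(M)]=Q\beta(M)$. Therefore
\begin{equation}
D\cL+\cL^2=\Phi(M)=S(\omega_{P_Z}),
\label{master}
\end{equation}
where the last step is Lemma \ref{todd}.

Now restrict to $\fd$. Order the coordinates as $q$, followed by the
$\phi_\mm$ with increasing $|\mm|$. By (\ref{jet}) the matrix $m$ is block
triangular, so only its diagonal blocks contribute to $P_Z$. The block of $q$
is $\Theta$. The block with $|\mm|=\ell$ is $U$ in the representation
$\varrho\otimes S^\ell(\CC^N)^*$. None of these blocks contains $\phi$. Hence
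$\omega_{P_Z}$ restricts to $\omega_P$, where
\[
P=\Big[\Td(Y)\Big(\tr e^\Theta+\str e^{\varrho(Y,\Theta,X)}
\sum_{\ell=0}^ph_\ell(e^{-\Theta})\Big)\Big]_{d+1}.
\]
The sum over $\ell$ is the coefficient of $t^p$ in
\[
\frac1{(1-t)\det(1-te^{-\Theta})}
=\sum_{k\geq0}\frac{t^k\,h_k(e^{-\Theta}-1)}{(1-t)^{N+k+1}} .
\]
Since $h_k(e^{-\Theta}-1)$ starts in degree $k$, we arrive at (\ref{P}).
\end{proof}

\section{Non-triviality of the Charges}

The counterterm $\beta(M)$ need not be local. One may therefore ask whether a
further counterterm $\alpha\in C^1(\fd;\cO)$ could remove the extension
altogether. Replacing $\cL$ by $\cL-\alpha$ subtracts $Q\alpha$ from
(\ref{master}), so the next theorem rules this out.

\begin{theorem}\label{nontriv}
Let $N>d\geq2$, and let $P$ be any invariant polynomial of degree $d+1$ on
$\fk$. If $S(\omega_P)=Q\alpha$ for some $\alpha\in C^1(\fd;\cO)$, then $P$
depends on $Y$ only. In particular, this holds if $\omega_P$ is a coboundary
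in $C(\fd;Obs)$.
\end{theorem}

\begin{proof}
The last statement follows from the first, because $S(so)=QS(o)$. Since
$\phi$ transforms linearly, we may set its modes to zero. Restrict to the
subalgebra $\fd_+$ where $f^i\in\CC[z]$; it lies in degree zero. Cochains are
linear forms on a rational module for $G=GL(d)\times GL(N)$, and both $Q$ and
$S(\omega_P)$ are $G$-invariant. Composing with the projection on invariants,
we may assume that $\alpha$ is $G$-invariant.

Call the modes in $H_-$ polar. The other modes are the Taylor coefficients
$\p^\nn q(0)$. A cochain with $n$ arguments and $j$ polar modes has degree
$n-j(d-1)$. Write $\alpha=\sum\alpha_j$ according to the number of polar
modes, and $Q=\sum Q_j$, where $Q_j$ adds $j$ polar modes. Only $j\geq0$
occurs, since $Q$ adds at least one argument. The part $Q_0$ is the
Chevalley-Eilenberg differential for the natural action of $\fd_+$ on
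$H$-valued fields. The cochain $\alpha_0$ has one argument, $\alpha_1$ has
$d$ arguments, and
\[
Q_0\alpha_0=0,\qquad S(\omega_P)_1=Q_0\alpha_1+Q_1\alpha_0 .
\]
Invariance under the scalars in $GL(N)$ shows that $\alpha_0(f)$ is a
constant for every $f$. The cocycle condition then shows that $\alpha_0(\xi)$
and $\alpha_0(X)$ are killed by the total derivatives $\p_i$, so they are
constants too. Hence $Q_1\alpha_0=0$.

Let $\fn\subset\fd_+$ be the subalgebra where $f$ and $\xi$ vanish to second
order at the origin and $X(0)=0$. Consider the fields with $q(0)=0$ whose
polar part is $\delta q\,[\varpi]$, with $\delta q$ constant. The algebra
$\fn$ preserves these conditions. It leaves $\p_iq(0)$ invariant, and also
$\delta q$, because $H_-$ has no weights above $-d$. Restricted to $\fn$ and
to such fields, $\alpha_1$ is a $G$-equivariant $d$-cochain with values in
\[
E=\CC[\p^\nn q(0):|\nn|\geq1]\otimes(\CC^N)^*\otimes\Lambda^d(\CC^d)^* .
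\]

By the first fundamental theorem of invariant theory, this cochain is a sum
of complete contractions. Count the $GL(d)$ indices. Each argument $f$ brings
one upper index and a symmetric group of at least two lower indices. Each
factor $\p^\nn q(0)$ brings a symmetric group of lower indices. The last
factor of $E$ brings $d$ antisymmetric upper indices, and at most one of them
can be contracted with a given symmetric group. The lower indices of the
$f$'s therefore use up all the upper indices of the $f$'s. It follows that
every factor $\p^\nn q(0)$ is a first derivative, contracted with
$\Lambda^d(\CC^d)^*$.

So only minors of the matrix $\p_iq^\mu(0)$ occur. These minors are the
pull-backs of the constant $d$-forms on $\CC^d\oplus\CC^N$. Thus $\alpha_1$
takes values in the trivial $\fn$-submodule
\[
(\CC^N)^*\otimes\Lambda^d(\CC^d\oplus\CC^N)^*\subset E .
\]
Compose with the wedge product into $\Lambda^{d+1}(\CC^d\oplus\CC^N)^*$. The
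image of $\alpha_1$ is zero, since each of its $d$ arguments can absorb at
most one of the $d+1$ form indices. Hence the image of
$S(\omega_P)_1=Q_0\alpha_1$ is zero as well.

On the other hand, an integration by parts shows that $S(\omega_P)_1$
restricts to $\pm(d+1)P(\delta q^\mu\p_\mu U,\p U,\dots,\p U)$ at $z=0$. Let
$P_k$ be the part of $P$ of degree $k$ in $(\Theta,X)$, and let $\mathrm d$
be the de Rham differential on $\CC^d\oplus\CC^N$. The part of the image with
$k$ spacetime differentials is $\pm kP_k(\mathrm dU,\dots,\mathrm dU)$ at the
origin. This cochain must therefore vanish on $\fn$.

Fix $k\geq1$ and $l\leq k$. Note that $d+1-k\leq d$ and $k\leq N$. Evaluate
on the following arguments (no summation):
\begin{align*}
f_j&=z^jz^{a_j}\,\p/\p z^{a_j}, && 1\leq j\leq d+1-k, && a_j\geq j,\\
\xi_j&=x^jx^{b_j}\,\p/\p x^{b_j}, && 1\leq j\leq l, && b_j\geq j,\\
X_j&=x^jJ_j, && l<j\leq k, && J_j\in\g .
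\end{align*}
All Jacobians are lower triangular, so only their diagonals matter. With
$E_a$ the diagonal matrix units, the result is a non-zero form times
\[
P_k(E_{a_1},\dots,E_{a_{d+1-k}};\,E_{b_1},\dots,E_{b_l};\,
J_{l+1},\dots,J_k).
\]
Any list of diagonal units can be brought to this form by permuting arguments
and coordinates: put equal units next to each other, and label each block by
its last position. Hence $P_k$ vanishes whenever $Y$ and $\Theta$ are
diagonal. By invariance, $P_k=0$.
\end{proof}

When $P$ depends on $Y$ only, $\omega_P$ is a central cocycle of $witt(d)$.
Such extensions are classified in \cite{GW}.

\section{General Targets and Gauge Fixing}

Up to (\ref{master}), the proof of Theorem \ref{main} made no use of jets. It
therefore proves the following statement.

\begin{theorem}\label{general}
For every $d\geq1$ and every finite-dimensional superspace $Z$, the operators
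(\ref{gen}) realize on $\cF$ the extension of $\fa(Z)$ by local functionals
with cocycle $\omega_{P_Z}$.
\end{theorem}

In particular, $\xi$ and $X$ may depend on the world volume point, and $f$
may depend on the fields. The latter freedom yields gauge-fixed modules. Let
$N\geq d$, identify the first $d$ spacetime coordinates with $z^i$, and set
$q^i=z^i$. Let $a,b$ label the remaining directions. Allow $\xi^\mu$ and $X$
to have coefficients in $A\otimes\CC[x^a]$, and let $gl(d)$ act trivially in
$\varrho$. The lift of $(\xi,X)$ to the bundle of $p$-jets is then a
homomorphism into $\fa(Z)$, where $y=(q^a,\phi_\mm)$ and $f^i=\xi^i(q)$.

The matrix $m$ is again block triangular, with the same jet blocks as before.
The block of $q^a$ is
\[
(\Theta_\perp)^a_b=-\p_b\xi^a(q)+\p_iq^a\,\p_b\xi^i(q).
\]
By Theorem \ref{general} we obtain a Fock realization. Its cocycle is
(\ref{omega}) with $U=(Y,\Theta_\perp,\Theta,X)$, and $P$ is (\ref{P}) with
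the term $\tr e^\Theta$ replaced by $\tr e^{\Theta_\perp}$. Here $Y^i_j$ is
minus the total derivative of $\xi^i(q)$ along $z^j$, so the cocycle singles
out the first $d$ directions and contains second derivatives of $q$. This is
the $d$-dimensional version of the anisotropic realizations in \cite{Lar99}
and \cite[Sect.~7]{Lar00}.

\section{Discussion}

Fock modules for extended diffeomorphism and gauge algebras exist on
holomorphic world volumes of any dimension. Their charges all come from
formula (\ref{P}). In it, the mixed charge $c_3$ and the central charge $c_4$
of the one-dimensional theory reflect the first two coefficients of the Todd
class.

The absence of central extensions of the ordinary algebra $diff(d)$ is not
contradicted. For $d>1$ the operators with one argument represent the
degree zero algebra $\fd_+$ without extension, and the charges are carried by
the higher operations.

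Several questions remain. The cochain $\beta$ was obtained from a dimension
count, and we have no closed formula for it when $d>1$. Nothing is claimed
about irreducibility or unitarity, or about spacetimes other than affine
space. Finally, the charges are polynomials in $p$ of degree at most $N+d+1$,
so a limit $p\to\infty$ would need cancellations of the kind studied for
$d=1$ in \cite{Lar01}.

\end{document}
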